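# Stationary precaliber, absolute chain conditions, and a question of Hanazawa

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aoki proved that Martin's axiom for σ-linked posets does not imply Martin's axiom for posets with stationary precaliber $\aleph_1$. We show that the latter does not follow even from Martin's axiom for all absolutely stationarily Knaster posets. This class contains every poset with the σ-finite chain condition. We also show that Martin's axiom for σ-linked posets does not imply the axiom for posets whose stationary precaliber is absolute. Finally, we answer both questions in Aoki's paper. In particular, in $L$ there is a non-special Aronszajn tree in which every stationary set of nodes contains a stationary antichain. This answers a question of Hanazawa.

## 1. Introduction

A poset $P$ is *stationarily Knaster* (sK) if, for every stationary $E\subseteq\omega_1$ and all $p_\alpha\in P$ $(\alpha\in E)$, there is a stationary $E'\subseteq E$ such that $\{p_\alpha:\alpha\in E'\}$ is linked. With "centered" in place of "linked", $P$ has *stationary precaliber $\aleph_1$* (spc).

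An $\omega_1$-tree $T$ is *SS* if, for every stationary $E$ and all $t_\alpha\in T_\alpha$ $(\alpha\in E)$, there is a stationary $E'\subseteq E$ such that $\{t_\alpha:\alpha\in E'\}$ is an antichain. Such a tree is Aronszajn. A *Hanazawa tree* is an SS tree that is not special.

### Previous results

The main theorem of Aoki [1] is
$$\mathrm{MA}_{\aleph_1}(\sigma\text{-linked})\ \not\Rightarrow\ \mathrm{MA}_{\aleph_1}(\mathrm{spc}).\tag{1}$$
I know of no earlier strengthening of (1). For separations between other fragments of Martin's axiom, see [2, 9]. Aoki leaves two questions open and attributes the second to Hanazawa.

1. Does $\mathrm{MA}_{\aleph_1}(\mathrm{spc})$ imply that every SS-uniformizable ladder system coloring is σ-uniformizable? (The definitions are in Section 7.)
2. Is there a Hanazawa tree?

The non-special trees in the models of Shelah [11, Ch. IX], Schlindwein [10] and Krueger [7] are not SS. Each has a stationary set of levels that carries no stationary antichain.

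### New results

Call $P$ *absolutely sK* (respectively *absolutely spc*) if it is sK (respectively spc) in $V$ and in every forcing extension with no new countable sequences of ordinals. Recall that $P$ is *σ-finite-cc* if it is a countable union of sets containing no infinite antichain. By Lemma 2.4,
$$\sigma\text{-linked}\ \subseteq\ \sigma\text{-finite-cc}\ \subseteq\ \text{absolutely sK}.$$

Throughout, $\kappa$ is any cardinal with $\kappa=\kappa^{<\kappa}>\aleph_1$.

**Theorem A.** If $V=L$, there is an $\mathbb R$-embeddable Hanazawa tree.

Since $\mathrm{MA}_{\aleph_1}$ makes every Aronszajn tree special, the existence of a Hanazawa tree is independent of ZFC.

**Theorem B.** Let $T$ be a Hanazawa tree. Some ccc poset forces that $2^{\aleph_0}=\kappa$, that $\mathrm{MA}_{<\kappa}(\text{absolutely sK})$ holds, that $T$ is still a Hanazawa tree, and that $\mathrm{MA}_{\aleph_1}(\mathrm{spc})$ fails.

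**Theorem C.** Over any ground model, one Cohen real adds a poset $Q$ of size $\aleph_1$ with the following property. In the Cohen extension, and in every further extension by a finite support iteration of σ-linked posets, $Q$ is absolutely spc and $\mathrm{MA}_{\aleph_1}$ fails for $Q$.

Thus, if ZFC is consistent,
$$\mathrm{MA}_{\aleph_1}(\text{absolutely sK})\ \not\Rightarrow\ \mathrm{MA}_{\aleph_1}(\mathrm{spc}),\tag{2}$$
$$\mathrm{MA}_{\aleph_1}(\sigma\text{-linked})\ \not\Rightarrow\ \mathrm{MA}_{\aleph_1}(\text{absolutely spc}).\tag{3}$$
Each of these implies (1), and both improvements are strict. By (3), the axiom assumed in (2) is strictly stronger than the one assumed in (1). By (2), the axiom refuted in (3) is strictly weaker than the one refuted in (1). The word "absolutely" cannot be deleted from (2), since every spc poset is sK.

Aoki's first question has a negative answer, even under a stronger axiom.

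**Theorem D.** Some ccc poset forces $2^{\aleph_0}=\kappa$, $\mathrm{MA}_{<\kappa}(\mathrm{sK})$, and the existence of an SS-uniformizable ladder system 2-coloring that is not σ-uniformizable.

## 2. Preliminaries

Stronger conditions are smaller. A *normal ideal* is a proper ideal $I$ on $\omega_1$ that contains the nonstationary ideal NS and is closed under diagonal unions. Sets outside $I$ are *positive*, and $I^+$ is the family of positive sets. A normal ideal is σ-complete, and every regressive function on a positive set is constant on a positive set.

**Lemma 2.1.** Let $I$ be normal, $X\in I^+$, and $a_\alpha\in[\omega_1]^{<\omega}$ for $\alpha\in X$. There are a positive $Y\subseteq X$ and a finite $r$ such that $a_\alpha\cap\alpha=r$ and $a_\alpha\subseteq\beta$ for all $\alpha<\beta$ in $Y$. Hence every $X$-indexed family of finite sets has a Δ-subsystem with positive index set.

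*Proof.* Press down to make $a_\alpha\cap\alpha$ constant. Then intersect with the club of $\beta$ such that $a_\alpha\subseteq\beta$ for all $\alpha\in X\cap\beta$. ∎

In a forcing extension, $\bar I$ denotes the family of sets covered by a member of $I$.

**Lemma 2.2.** Let $P$ be ccc and $I$ normal. Then $P$ forces that $\bar I$ is normal and that $\overline{\mathrm{NS}}$ is the nonstationary ideal. If $X\in I^+$ and $p_\alpha\le p$ for $\alpha\in X$, then some extension of $p$ forces $\{\alpha\in X:p_\alpha\in\dot G\}\notin\bar I$.

*Proof.* If $p\Vdash\dot A\in\bar I$, then the ccc and σ-completeness give one $B\in I$ with $p\Vdash\dot A\subseteq B$. Also, every club in the extension contains a ground model club. The first assertion follows.

If the second failed, $p$ would force the set in question into some $B\in I$. Any $p_\alpha$ with $\alpha\in X\setminus B$ forces otherwise. ∎

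The next lemma is essentially in [1].

**Lemma 2.3.** Let $T$ be SS.

(a) $T$ remains SS in every ccc extension.

(b) The poset of finite partial specializing functions $T\to\omega$ is spc. Hence $\mathrm{MA}_{\aleph_1}(\mathrm{spc})$ implies that $T$ is special.

*Proof.* (a) Let $p$ force that $\dot E$ is stationary and that $\dot t_\alpha\in T_\alpha$ for $\alpha\in\dot E$. For stationarily many $\alpha$ there are $p_\alpha\le p$ and $t_\alpha$ such that $p_\alpha$ forces $\alpha\in\dot E$ and $\dot t_\alpha=t_\alpha$. Shrink to a stationary set on which the $t_\alpha$ form an antichain, and apply Lemma 2.2.

(b) Let $p_\alpha$ be conditions indexed by a stationary set $E$. By Lemma 2.1, we may assume that $p_\alpha{\restriction}T_{<\alpha}$ is constant and that $\operatorname{dom}p_\alpha\subseteq T_{<\beta}$ for $\alpha<\beta$ in $E$. Let $t^i_\alpha$ $(i<n)$ be the projections to level $\alpha$ of the nodes of $\operatorname{dom}p_\alpha\setminus T_{<\alpha}$. We may assume that $n$ is constant and that $\{t^i_\alpha:\alpha\in E\}$ is an antichain for each $i$.

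Fix $i,j<n$. For each $\beta\in E$ there is at most one $\alpha\in E\cap\beta$ with $t^i_\alpha<_Tt^j_\beta$. By Fodor's lemma, on a stationary set of $\beta$ either there is no such $\alpha$, or it is one fixed ordinal below that whole set. In both cases no two members $\alpha<\beta$ of the set satisfy $t^i_\alpha<_Tt^j_\beta$.

Shrink in this way for every pair $(i,j)$. The union of any finitely many of the remaining $p_\alpha$ is then a condition. ∎

**Lemma 2.4.** Every σ-finite-cc poset is absolutely sK.

*Proof.* A witnessing partition remains a witness when no countable sequences are added, so it suffices to prove sK. We may assume that all $p_\alpha$ $(\alpha\in E)$ lie in one piece.

Suppose no stationary subset of $E$ indexes a linked family. Then every stationary $Y\subseteq E$ contains an $\alpha$ for which $\{\beta\in Y:p_\beta\perp p_\alpha\}$ is stationary. Otherwise, removing the diagonal union of these sets from $Y$ would leave a stationary set indexing a linked family. Applying this $\omega$ times produces an infinite antichain in the piece, a contradiction. ∎

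## 3. A Hanazawa tree in $L$

Assume $V=L$. We use the models from Jensen's proof of $\diamondsuit^*$, together with a reflection property of the kind in Devlin's $\diamondsuit^\sharp$ [4]. The rational bounds below come from Baumgartner's construction of a non-special $\mathbb R$-embeddable tree. The additional ingredient is that the branches responsible for non-speciality also guess clubs.

Let Lim be the set of nonzero countable limit ordinals. For $\alpha\in\mathrm{Lim}$, let $N_\alpha$ be the union of all $L_\gamma$ with $\gamma>\alpha$ that satisfy $\mathrm{ZF}^-$ and "$\alpha$ is the least uncountable ordinal". This set may be empty. It is countable, because $\alpha$ is countable in some countable level of $L$.

Let $M\prec L_{\omega_2}$ consist of the elements definable in $L_{\omega_2}$ without parameters. Put $\delta=M\cap\omega_1$.

**Lemma 3.1.**

(a) For every $A\subseteq\omega_1$, we have $A\cap\alpha\in N_\alpha$ for club many $\alpha$.

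(b) $N_\delta$ is the transitive collapse of $M$.

*Proof.* For (a), apply condensation to a continuous $\omega_1$-chain of countable elementary submodels of $L_{\omega_2}$ containing $A$.

For (b), let $L_\gamma$ be the collapse of $M$. Then $L_\gamma\subseteq N_\delta$, and $L_\gamma$ is pointwise definable. Any larger level of $L$ satisfying $\mathrm{ZF}^-$ contains the satisfaction relation of $L_\gamma$. It therefore sees that $L_\gamma$, and hence $\delta$, is countable. So $N_\delta=L_\gamma$. ∎

### The construction

We build levels $T_\alpha\subseteq\{\alpha\}\times\omega$ and a map $\rho:T\to\mathbb R$. On each level $\alpha\in\mathrm{Lim}$, exactly one node $x_\alpha$ is *marked*. No other nodes are marked. We maintain two requirements.

* **(T1)** $\rho$ is strictly increasing, and it is rational at unmarked nodes.
* **(T2)** If $\operatorname{ht}(s)<\alpha$ and $q>\rho(s)$ is rational, then there is $t\in T_\alpha$ above $s$ such that $\rho(t)=q$ and the interval $(s,t]$ contains no marked node.

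We always make the $<_L$-least choice. Consequently $T$, $\rho$ and $\langle x_\alpha:\alpha\in\mathrm{Lim}\rangle$ belong to $M$.

Start with a root of value $0$. At a successor step, give each node $s$ on the top level one immediate successor of value $q$ for each rational $q>\rho(s)$. This preserves (T1) and (T2).

Now let $\alpha\in\mathrm{Lim}$. Let $Q_\alpha$ consist of the triples $(s,q,F)$ such that $s\in T_{<\alpha}$, $q>\rho(s)$ is rational, and $F$ is a finite set of clubs of $\alpha$, each belonging to $N_\alpha$. Put $(t,q',F')\le(s,q,F)$ if

* $s\le_Tt$, $q'\le q$ and $F\subseteq F'$; and
* the height of each marked node in $(s,t]$ belongs to every member of $F$.

Say that $(s,q,F)$ *meets* a set $A\subseteq\alpha$ if $x_\beta\le_Ts$ for some $\beta\in A\cap\mathrm{Lim}$. Choose a decreasing sequence $z_n=(s_n,q_n,F_n)$ in $Q_\alpha$ such that:

1. the heights of the $s_n$ are cofinal in $\alpha$, and $q_{n+1}<q_n$ for all $n$;
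2. every club of $\alpha$ in $N_\alpha$ belongs to some $F_n$;
3. for every $A\in N_\alpha\cap\mathcal P(\alpha)$ there is $n$ such that either $z_n$ meets $A$, or no extension of $z_n$ meets $A$.

This amounts to meeting countably many dense open sets while lowering $q$ at each step. The density needed for (1) follows from (T2).

Put $x_\alpha$ on top of the branch $b$ determined by the $s_n$, and set $\rho(x_\alpha)=\sup_n\rho(s_n)$. Then $\rho(x_\alpha)<q_n$ for every $n$.

Next, for each $s\in T_{<\alpha}$ and each rational $q>\rho(s)$, choose a cofinal branch of $T_{<\alpha}$ through $s$ that differs from $b$, has no marked node above $s$, and along which $\rho$ has supremum $q$. To find one, pass to an immediate successor of $s$ outside $b$ with value below $q$, and then apply (T2) $\omega$ times. Put one unmarked node on top of each chosen branch, with the supremum as its value.

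This completes the construction. By (T1), $T$ is an $\mathbb R$-embeddable Aronszajn tree.

### $T$ is SS

By Lemma 3.1(a) and clause (2), every club $C\subseteq\omega_1$ satisfies:
$$\text{for club many }\alpha,\quad\{\beta:x_\beta<_Tx_\alpha\}\setminus C\ \text{ is bounded in }\alpha.\tag{$*$}$$

Let $E\subseteq\mathrm{Lim}$ be stationary, and let $t_\alpha\in T_\alpha$ for $\alpha\in E$. If stationarily many $t_\alpha$ are unmarked, then stationarily many have the same rational value, and these form an antichain. So assume that $t_\alpha=x_\alpha$ for all $\alpha\in E$.

Define $B\subseteq E$ by recursion. For $\alpha\in E$, put
$$\alpha\in B\iff\{\beta\in B\cap\alpha:x_\beta<_Tx_\alpha\}\text{ is bounded in }\alpha.$$
If $B$ were disjoint from a club $C$, then $(*)$ would give an $\alpha\in E\cap C$ for which the right side holds. Then $\alpha\in B\cap C$, a contradiction. So $B$ is stationary.

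By Fodor's lemma, a single bound $\gamma$ works on a stationary $B'\subseteq B\setminus(\gamma+1)$. Then $\{x_\alpha:\alpha\in B'\}$ is an antichain.

### $T$ is not special

Otherwise, by elementarity, there is a specializing function $f:T\to\omega$ in $M$. Let
$$A=\{\beta\in\mathrm{Lim}:f(x_\beta)=f(x_\delta)\}.$$
Then $A\in M$, so $A\cap\delta\in N_\delta$. Take $z_n=(s_n,q_n,F_n)$ from stage $\delta$ as in clause (3) for $A\cap\delta$. Since $s_n<_Tx_\delta$ and $f$ is specializing, $z_n$ does not meet $A\cap\delta$. Therefore no extension of $z_n$ does.

By Lemma 3.1(b), $F_n=\{C\cap\delta:C\in F^*\}$ for some finite set $F^*\in M$ of clubs of $\omega_1$. Each of these clubs contains $\delta$. So the following statement holds for $\beta=\delta$:

> $\beta\in A$, $s_n<_Tx_\beta$, $\rho(x_\beta)<q_n$, and the height of each marked node in $(s_n,x_\beta]$ belongs to every member of $F^*$.

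Its parameters are in $M$, so it holds for some $\beta<\delta$. Then $(x_\beta,q_n,F_n)$ extends $z_n$ in $Q_\delta$ and meets $A\cap\delta$. This contradiction proves Theorem A. ∎

## 4. An iteration theorem

A *system* is a tuple $(W,R,\pi,I)$ such that $R$ is a graph on $W$, $\pi:W\to\omega_1$, $I$ is a normal ideal, and $\pi[A]\in I$ for every $R$-independent set $A\subseteq W$.

A poset $P$ is *good* for the system if it is ccc and has the following property. Whenever $X\in I^+$, and $w_\alpha\in\pi^{-1}\{\alpha\}$ and $p_\alpha\in P$ are given for $\alpha\in X$, there are $\alpha\ne\beta$ in $X$ such that $w_\alpha\mathrel Rw_\beta$ and $p_\alpha,p_\beta$ are compatible.

In ccc extensions we interpret both notions with $\bar I$ in place of $I$.

**Lemma 4.1.** A ccc poset is good if and only if it forces that $(W,R,\pi,\bar I)$ is a system.

*Proof.* Suppose $P$ is good and $p$ forces that $\dot A$ is independent. Let $X$ be the set of $\alpha$ such that some $p_\alpha\le p$ forces some $w_\alpha\in\pi^{-1}\{\alpha\}$ into $\dot A$. Goodness gives $X\in I$, and $p\Vdash\pi[\dot A]\subseteq X$.

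Conversely, let $\langle w_\alpha,p_\alpha:\alpha\in X\rangle$ be a counterexample to goodness. Then $\{w_\alpha:p_\alpha\in\dot G\}$ is forced to be independent. By Lemma 2.2, some condition forces its image under $\pi$ to be positive. ∎

**Proposition 4.2.** For every system there is a ccc poset forcing that $2^{\aleph_0}=\kappa$, that $(W,R,\pi,\bar I)$ is a system, and that $\mathrm{MA}_{<\kappa}$ holds for all good posets.

*Proof.* We first show by induction on $\gamma$ that a finite support iteration $P_\gamma$ of good posets is good. The successor step follows from Lemma 4.1.

Let $\gamma$ be a limit, and let $\langle w_\alpha,p_\alpha:\alpha\in X\rangle$ be given. By Lemma 2.1, assume that the supports form a Δ-system whose root is contained in some $\xi<\gamma$. Since $P_\xi$ is good, there are $\alpha\neq\beta$ such that $w_\alpha\mathrel Rw_\beta$ and $p_\alpha{\restriction}\xi$, $p_\beta{\restriction}\xi$ are compatible. Then $p_\alpha$ and $p_\beta$ are compatible.

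Now iterate for $\kappa$ steps with the usual bookkeeping. Every poset on an ordinal below $\kappa$ that appears in the final model is considered at cofinally many stages. We force with it whenever it is good at that stage, and otherwise force trivially. Cohen forcing is good by σ-completeness, so $2^{\aleph_0}=\kappa$ in the end. The system is preserved by Lemma 4.1.

In the final model, let $Q$ be good and let $\mathcal D$ be a family of fewer than $\kappa$ dense sets. Choose $Q'\subseteq Q$ of size less than $\kappa$ such that compatibility in $Q'$ agrees with compatibility in $Q$, and $D\cap Q'$ is dense in $Q'$ for each $D\in\mathcal D$. Then $Q'$ is good.

A copy of $Q'$ on an ordinal appears, together with these dense sets, in an intermediate model. It is good in every intermediate model containing it. Indeed, a counterexample would persist to the final model, because "positive" means "not covered by a member of $I$" in all these models. So we forced with the copy after the dense sets appeared. Its generic filter yields the required filter on $Q$. ∎

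## 5. Proof of Theorem B

We first associate a system with the tree.

**Lemma 5.1.** If $T$ is a non-special $\omega_1$-tree, there are $x_\alpha\in T_\alpha$ $(\alpha<\omega_1)$ and a normal ideal $I$ containing every $A$ for which $\{x_\alpha:\alpha\in A\}$ is an antichain.

*Proof.* Write $T_\alpha=\{t^n_\alpha:n<\omega\}$. Let $I_n$ consist of the sets covered, modulo NS, by a diagonal union of sets $A$ for which $\{t^n_\alpha:\alpha\in A\}$ is an antichain. A pairing function on $\omega_1$ shows that $I_n$ is closed under diagonal unions. It suffices to show that some $I_n$ is proper.

Suppose not. Then there are a club $C\subseteq\mathrm{Lim}$ and regressive maps $h_n:C\to\omega_1$ such that each set $\{t^n_\alpha:h_n(\alpha)=\xi\}$ is an antichain. For $t$ of height $\alpha>0$, define $g(t)<_Tt$ as follows.

* If $\alpha\in C$, let $g(t)$ have height $h_n(\alpha)$, where $n$ is least with $t=t^n_\alpha$.
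* If $\alpha\notin C$, let $g(t)$ have height $\sup(C\cap\alpha)$.

Each fiber of $g$ is a countable union of antichains. Todorčević's pressing-down argument [12] now shows that $T$ is special. Choose $e:T\to\omega$ separating distinct comparable nodes in the same fiber. Color $t$ by the finite sequence $\langle e(g^i(t)):i<k\rangle$, where $g^k(t)$ has height $0$. If $s\le_Tt$ have the same color, then $g^k(s)=g^k(t)$, and downward induction gives $g^i(s)=g^i(t)$ for all $i\le k$. So $s=t$. Thus $T$ is special, a contradiction. ∎

Write $\alpha\lhd\beta$ for $x_\alpha<_Tx_\beta$. The next lemma connects goodness with absoluteness. It adapts Schlindwein's method of destroying stationary antichains ([10]; see also [7, §§1–2]) to an arbitrary normal ideal.

**Lemma 5.2.** Suppose a normal ideal $I$ contains all $\lhd$-antichains. There is a forcing that adds no countable sequences of ordinals, keeps every member of $I^+$ stationary, and forces that every $\lhd$-antichain is nonstationary.

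*Proof.* Let $\mu=2^{\aleph_0}$ and $\lambda=(2^\mu)^+$. We define posets $S_\xi$ for $\xi\le\lambda$, and $S_\xi$-names $\dot A_\xi$ for $\lhd$-antichains for $\xi<\lambda$.

A condition in $S_\xi$ is a function $r$ with countable domain contained in $\xi$ such that, for each $\eta\in\operatorname{dom}r$,

* $r(\eta)$ is a nonempty closed bounded subset of $\omega_1$; and
* $r{\restriction}\eta\in S_\eta$ and $r{\restriction}\eta\Vdash r(\eta)\cap\dot A_\eta=\emptyset$.

The values $r(\eta)$ are ground model sets. A stronger condition enlarges the domain and end-extends the values.

Suppose that at each common coordinate of two conditions, one value end-extends the other. By induction on coordinates, their coordinatewise union is a common extension. It follows that each $S_\xi$ is a complete suborder of $S_\lambda$. With the Δ-system lemma, it also follows that $S_\lambda$ is $\mu^+$-cc. Since $\lambda$ is regular and $\lambda^\mu=\lambda$, bookkeeping lets us arrange that every $\lhd$-antichain in the final extension is named by some $\dot A_\eta$.

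For $\eta<\lambda$ and $\gamma<\omega_1$, the conditions $r$ with $\eta\in\operatorname{dom}r$ and $\max r(\eta)>\gamma$ are dense. Indeed, no tail of $\omega_1$ is an antichain, so there are $\alpha\lhd\beta$ above $\gamma$ and above any given value at $\eta$. Extend the part of the condition below $\eta$ to force one of $\alpha,\beta$ out of $\dot A_\eta$, and add that ordinal at coordinate $\eta$. Thus coordinate $\eta$ adds a closed unbounded subset of $\omega_1^V$ disjoint from $\dot A_\eta$.

Fix $X\in I^+$, a condition $r_0$, and a name $\dot z$. For large regular $\theta$, choose a countable $N\prec H(\theta)$ containing these objects, $I$, $\lhd$ and the iteration, such that
$$\varepsilon:=N\cap\omega_1\in X\setminus\bigcup(I\cap N).$$
To find $N$, take a continuous $\omega_1$-chain of submodels and remove from $X$ a diagonal union of the members of $I$ occurring in the chain. The remaining set is stationary, and all its points in a suitable club work.

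*Claim.* For $r\in N\cap S_\lambda$ and $\eta\in N\cap\lambda$, there is $r'\le r$ in $N$ such that $r'{\restriction}\eta\Vdash\varepsilon\notin\dot A_\eta$.

Let $B\in N$ be the set of $\alpha$ that some extension of $r{\restriction}\eta$ forces into $\dot A_\eta$. If $\varepsilon\notin B$, take $r'=r$. Suppose $\varepsilon\in B$. The $\lhd$-minimal elements of $B$ form an antichain, which lies in $I\cap N$. So $\varepsilon$ is not minimal in $B$, and there is $\alpha\in B$ with $\alpha\lhd\varepsilon$. Since $\alpha\in N$, some extension of $r{\restriction}\eta$ in $N$ forces $\alpha\in\dot A_\eta$, and hence forces $\varepsilon\notin\dot A_\eta$. Adjoining the rest of $r$ proves the claim.

Now build a decreasing sequence $\langle r_n:n<\omega\rangle$ of conditions in $N$ that meets every dense open set in $N$ and achieves the conclusion of the claim for every $\eta\in N\cap\lambda$. Define
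$$r^*(\eta)=\{\varepsilon\}\cup\bigcup\{r_n(\eta):\eta\in\operatorname{dom}r_n\}\qquad(\eta\in N\cap\lambda).$$
Each union is cofinal in $\varepsilon$, so $r^*(\eta)$ is closed. By induction on $\eta\le\lambda$, $r^*{\restriction}\eta$ is a condition below every $r_n{\restriction}\eta$. The claim ensures that adding $\varepsilon$ is allowed at each coordinate.

Thus $r^*\le r_0$ belongs to every dense open set in $N$. If $\dot z$ names an $\omega$-sequence of ordinals, $r^*$ decides it. If $\dot z$ names a club, $r^*$ forces $\varepsilon\in\dot z\cap X$. This proves the lemma. ∎

**Proof of Theorem B.** Take $\langle x_\alpha\rangle$ and $I$ from Lemma 5.1. Let $W=\omega_1$, let $\pi$ be the identity, and let $R$ be the comparability graph of $\lhd$. This is a system. Pass to the extension given by Proposition 4.2, and work there.

Every $\lhd$-antichain lies in the proper σ-ideal $\bar I$, so $T$ is not special. By Lemma 2.3, $T$ is SS and $\mathrm{MA}_{\aleph_1}(\mathrm{spc})$ fails.

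It remains to show that every absolutely sK poset $P$ is good. It is certainly ccc. Let $X\in\bar I^+$, and let $p_\alpha\in P$ for $\alpha\in X$. Apply Lemma 5.2 to $\bar I$. In the resulting further extension, $X$ is stationary and $P$ is sK. So some stationary $Y\subseteq X$ indexes a linked family. There $Y$ is not an antichain, so it contains a pair $\alpha\lhd\beta$.

The statement that $\alpha\lhd\beta$ and $p_\alpha,p_\beta$ are compatible is absolute. Hence $P$ is good. ∎

## 6. Proof of Theorem C

A Cohen real adds an uncountably chromatic Hajnal–Máté graph; see [3, 8]. We use a two-dimensional variant, in the spirit of Hajnal's graph on $\omega_1^2$ [6]. The extra coordinate is what yields stationary precaliber.

Let $\Omega=\{(\xi,\alpha):\xi<\alpha<\omega_1\}$. Call a graph on $\Omega$ *sparse* if its edges are the pairs $\{u,v\}$ with $u\in K(v)$, where for each $v=(\xi,\alpha)$:

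* **(S1)** $K(v)\subseteq\Omega\cap(\xi\times\alpha)$;
* **(S2)** for each $\eta$, only finitely many members of $K(v)$ have first coordinate $\eta$;
* **(S3)** for each $\beta<\alpha$, only finitely many members of $K(v)$ have second coordinate below $\beta$.

Let $Q$ be the poset of finite partial proper colorings $\Omega\to\omega$, ordered by reverse inclusion.

**Lemma 6.1.** For a sparse graph, $Q$ is spc in every extension preserving $\omega_1$.

*Proof.* Sparseness is preserved, so it suffices to prove spc. Let $p_\delta$ be conditions indexed by a stationary $E\subseteq\mathrm{Lim}$. Let $a_\delta$ be the set of coordinates of the vertices in $\operatorname{dom}p_\delta$. By Lemma 2.1, assume that $a_\delta\cap\delta=r$ and $a_\delta\subseteq\varepsilon$ for $\delta<\varepsilon$ in $E$. Assume also that $p_\delta{\restriction}(r\times r)$ is constant.

Let $H_\delta$ be the set of vertices $(\eta,\beta)$ with $\beta<\delta$ that lie in $K(\xi,\alpha)$ for some $(\xi,\alpha)\in\operatorname{dom}p_\delta$ satisfying
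$$\alpha>\delta,\qquad\text{or}\qquad\alpha=\delta\text{ and }\eta\in r.$$
By (S3) and (S2), $H_\delta$ is finite. Pressing down, assume that the second coordinates in all $H_\delta$ lie below one ordinal $\zeta<\min E$.

Let $\delta<\varepsilon$ be in $E$. Suppose that $u=(\eta,\beta)\in\operatorname{dom}p_\delta$ and $v=(\xi,\alpha)\in\operatorname{dom}p_\varepsilon$ are adjacent and lie outside $r\times r$. Then $\delta\le\beta<\varepsilon\le\alpha$, so $u\in K(v)$.

If $\alpha=\varepsilon$, then $\xi\in r$. By (S1), $\eta<\xi<\delta$, so $\eta\in a_\delta\cap\delta=r$. Thus $u\in H_\varepsilon$, whether $\alpha=\varepsilon$ or $\alpha>\varepsilon$. This gives $\beta<\zeta<\delta$, a contradiction.

So outside $r\times r$, the domains are pairwise disjoint and have no edges between them. The family is therefore centered. ∎

**Lemma 6.2.** One Cohen real adds an uncountably chromatic sparse graph.

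*Proof.* In the ground model, fix bijections $e_\gamma:\omega\to\gamma$ for infinite $\gamma<\omega_1$. Fix also increasing cofinal maps $b_\alpha:\omega\to\alpha$ for $\alpha\in\mathrm{Lim}$. Let $g\in\omega^\omega$ be the Cohen real. For $\omega\le\xi<\alpha\in\mathrm{Lim}$, put
$$K(\xi,\alpha)=\bigl\{\bigl(e_\xi(n),e_\alpha(g(n))\bigr):n<\omega,\ e_\alpha(g(n))\ge\max(\xi,b_\alpha(n))\bigr\}.$$
For all other vertices put $K(v)=\emptyset$. Conditions (S1)–(S3) hold.

Suppose $s_0\in\omega^{<\omega}$ forces that $\dot f:\Omega\to\omega$ is a proper coloring. In the ground model, choose for each $v$ a pair $d(v)=(s,i)$ such that $s\supseteq s_0$ and $s\Vdash\dot f(v)=i$. There are only countably many pairs. So for some $(s,i)$ the set
$$Z=\{\eta:Y_\eta\text{ is stationary}\},\qquad\text{where }Y_\eta=\{\beta>\eta:d(\eta,\beta)=(s,i)\},$$
is uncountable.

Choose $\xi\in Z$ with $Z\cap\xi$ infinite. Choose $\alpha\in Y_\xi$ that is a limit point of $Y_\eta$ for every $\eta\in Z\cap\xi$. Take $n\ge|s|$ with $\eta:=e_\xi(n)\in Z$. Then take $\beta\in Y_\eta$ with $\max(\xi,b_\alpha(n))\le\beta<\alpha$.

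Extend $s$ to force $g(n)=e_\alpha^{-1}(\beta)$. This extension forces that $(\eta,\beta)$ and $(\xi,\alpha)$ are adjacent and both have color $i$, a contradiction. ∎

The next lemma and the preservation argument after it follow [1]; see also [5].

**Lemma 6.3.** In a finite support iteration of σ-linked posets, every set $Z$ of at most $\aleph_1$ conditions is a countable union of linked sets.

*Proof.* Induct on the length. At a successor step, extend the initial part of each condition to decide a linked piece containing its last coordinate. Apply the induction hypothesis to these extensions, and refine by the piece decided.

At a limit, assign distinct reals $y_\xi\in2^\omega$ to the ordinals $\xi$ in the union of the supports. For each such $\xi$, choose $h_\xi:Z\to\omega$ so that conditions with the same value have compatible restrictions to $\xi+1$. For $p\in Z$, choose $m$ such that the $y_\xi{\restriction}m$ $(\xi\in\operatorname{supp}p)$ are distinct. Color $p$ by $m$ and the finite function $y_\xi{\restriction}m\mapsto h_\xi(p)$.

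Two conditions of the same color either have disjoint supports, or have the same $h_\xi$-value at the largest $\xi$ common to their supports. In both cases they are compatible. ∎

**Proof of Theorem C.** Work in the Cohen extension, with the graph from Lemma 6.2 and its poset $Q$. Suppose a condition $p$ in a finite support iteration of σ-linked posets forces that $\dot f:\Omega\to\omega$ is a proper coloring. For each $v$, choose $p_v\le p$ deciding $\dot f(v)$. Use Lemma 6.3 to split the $p_v$ into countably many linked sets.

Color $v$ by the value decided and the linked set containing $p_v$. This is a proper countable coloring in the Cohen extension, a contradiction.

So the graph remains uncountably chromatic after the iteration. No filter on $Q$ there meets all the dense sets $\{q:v\in\operatorname{dom}q\}$. By Lemma 6.1, $Q$ is absolutely spc there. ∎

Taking the usual iteration for $\mathrm{MA}_{\aleph_1}(\sigma\text{-linked})$ gives (3).

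## 7. Proof of Theorem D

A *ladder system coloring* consists of cofinal sets $l_\alpha\subseteq\alpha$ of order type $\omega$ and maps $c_\alpha:l_\alpha\to\omega$, for $\alpha\in\mathrm{Lim}$. Let $l^k_\alpha$ be $l_\alpha$ without its first $k$ elements. The coloring is

* *uniformized on* $A\subseteq\mathrm{Lim}$ if $\bigcup_{\alpha\in A}c_\alpha{\restriction}l_\alpha^{k(\alpha)}$ is a function for some $k:A\to\omega$;
* *SS-uniformizable* if every stationary set has a stationary subset on which it is uniformized;
* *σ-uniformizable* if Lim is a countable union of sets on which it is uniformized.

Fix a regressive $h:\mathrm{Lim}\to\omega_1$ such that uncountably many fibers $E_\gamma=h^{-1}\{\gamma\}$ are stationary. Such an $h$ is obtained from $\aleph_1$ disjoint stationary sets.

We first force with pairs $p=(l^p,u^p)$. Here $l^p$ assigns a finite *stem* $l^p(\alpha)\subseteq\alpha$ to finitely many $\alpha\in\mathrm{Lim}$, and $u^p$ is a finite partial function from $\omega_1\times\omega_1$ to $2$. A stronger condition may add stems, end-extend stems, and extend $u^p$.

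This is a finite support product of $\aleph_1$ countable posets. It is therefore ccc and preserves $\kappa^{<\kappa}=\kappa$. It adds ladders $l_\alpha$ and a map $u:\omega_1\times\omega_1\to2$. Define
$$c_\alpha(\nu)=u(h(\alpha),\nu)\qquad(\nu\in l_\alpha).$$
This coloring is uniformized on each $E_\gamma$. By Fodor's lemma, it is SS-uniformizable in every extension preserving $\omega_1$.

Let $W$ consist of the triples $(\alpha,\alpha',k)$ with $\alpha<\alpha'$ in Lim, $h(\alpha)\ne h(\alpha')$ and $k<\omega$. Put $\pi(\alpha,\alpha',k)=\alpha$. For $\alpha<\beta$, let $R$ join $(\alpha,\alpha',k)$ and $(\beta,\beta',m)$ exactly when $c_{\alpha'}$ and $c_\beta$ disagree at some point of $l^k_{\alpha'}\cap l^m_\beta$.

**Lemma 7.1.** In this extension, $(W,R,\pi,\mathrm{NS})$ is a system.

*Proof.* Suppose $p$ forces that $\dot A$ is independent and $\pi[\dot A]$ is stationary. For $\alpha$ in a stationary set $E$, choose $p_\alpha\le p$ forcing some $w_\alpha=(\alpha,\alpha',k_\alpha)$ into $\dot A$. We may assume that $p_\alpha$ has stems at $\alpha$ and $\alpha'$, each of size at least $k_\alpha$.

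Let $a_\alpha$ be the finite set of ordinals occurring in $p_\alpha$. Shrink $E$ as in Lemma 2.1, with root $r$. Shrink further so that $h$ is constant on $E$, and so that $l^{p_\alpha}{\restriction}r$ and $u^{p_\alpha}{\restriction}(r\times r)$ are constant.

Fix $\alpha<\beta$ in $E$. The coordinatewise union of $p_\alpha$ and $p_\beta$ is a condition. Let $\nu=\max(a_\alpha\cap\alpha')+1$. Then $\alpha<\nu<\alpha'<\beta$ and $\nu\notin a_\alpha\cup a_\beta$. Moreover, $\nu$ lies above the stem at $\alpha'$, and above the stem at $\beta$, which is contained in $r$.

Append $\nu$ to both stems, and set $u(h(\alpha'),\nu)=0$ and $u(h(\beta),\nu)=1$. This is possible because $h(\beta)=h(\alpha)\ne h(\alpha')$. The resulting condition forces $w_\alpha\mathrel Rw_\beta$, a contradiction. ∎

**Proof of Theorem D.** Apply Proposition 4.2 to this system, and work in the final model. By Lemma 2.2, the ideal of the system is still the nonstationary ideal.

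Every sK poset is good. Given $\langle w_\alpha,p_\alpha:\alpha\in X\rangle$, shrink $X$ to a stationary set on which the $p_\alpha$ are linked. The corresponding $w_\alpha$ cannot be independent. So $\mathrm{MA}_{<\kappa}(\mathrm{sK})$ holds.

Suppose $k$ witnesses that the coloring is uniformized on $A$, and that $A\cap E_\gamma$ is stationary. We claim that $A\setminus E_\gamma$ is countable. Otherwise, choose $\alpha'>\alpha$ in $A\setminus E_\gamma$ for each $\alpha\in A\cap E_\gamma$. The triples
$$\bigl(\alpha,\alpha',\max(k(\alpha),k(\alpha'))\bigr)\qquad(\alpha\in A\cap E_\gamma)$$
then form an independent set with stationary image under $\pi$, which is impossible.

Hence each set on which the coloring is uniformized has stationary intersection with at most one $E_\gamma$. Uncountably many $E_\gamma$ are stationary, so countably many such sets cannot cover Lim. The coloring is not σ-uniformizable. ∎

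## References

1. Y. Aoki, *Uniformization of ladder system colorings and stationary precaliber forcings*, arXiv:2508.18900.
2. J. Bagaria and S. Shelah, *On partial orderings having precalibre-$\aleph_1$ and fragments of Martin's axiom*, arXiv:1502.05500.
3. R. Carvalho and A. Rinot, *A counterexample related to a theorem of Komjáth and Weiss*, arXiv:2307.00602.
4. K. J. Devlin, *The combinatorial principle $\diamondsuit^\sharp$*, J. Symbolic Logic 47 (1982).
5. M. Golshani, *Martin's axiom and $\omega_1^2\to(\omega_1^2,3)^2$*, arXiv:2608.13213.
6. A. Hajnal, *A negative partition relation*, Proc. Nat. Acad. Sci. U.S.A. 68 (1971), 142–144.
7. J. Krueger, *A forcing axiom for a non-special Aronszajn tree*, Ann. Pure Appl. Logic 171 (2020), 102820.
8. C. Lambie-Hanson and D. Uhrik, *Hajnal–Máté graphs, Cohen reals, and disjoint type guessing*, arXiv:2312.01828.
9. Y. Peng, *Distinguishing Martin's axiom from its restrictions*, arXiv:2406.13108; *Fragments of Martin's axiom*, arXiv:2510.21496.
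10. C. Schlindwein, *Suslin's hypothesis does not imply stationary antichain*, Ann. Pure Appl. Logic 64 (1993).
11. S. Shelah, *Proper and Improper Forcing*, 2nd ed., Springer, 1998.
12. S. Todorčević, *Stationary sets, trees and continuums*, Publ. Inst. Math. (Beograd) 29(43) (1981).
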